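\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}

\newcommand{\pfbegin}{\noindent {\em Proof:} }
\newcommand{\rmk}{\vspace{2mm}\noindent{\bf Remark:} }
\newcommand{\kma}{\mathfrak{g}}
\newcommand{\mx}{\mathfrak{m}}
\newcommand{\rp}{\Delta_+}
\newcommand{\rmin}{\Delta_-}
\DeclareMathOperator{\htt}{ht}

\begin{document}

\title[]{A short proof of the Kato-Lusztig formula for Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viswanath showed that the Kostka-Foulkes polynomials of a symmetrizable
Kac-Moody algebra are Lusztig's $t$-analogs of weight multiplicities.
We give a short, self-contained proof, which includes the convergence of
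the series defining the Hall-Littlewood functions. It consists of a product
formula, the remark that a symmetric triangular matrix is diagonal, and an
inspection of one highest term.
\end{abstract}

\maketitle

\section{Introduction}

The Kostka-Foulkes polynomials $K_{\lambda\mu}(t)$ of a finite dimensional
simple Lie algebra express its irreducible characters in terms of
Hall-Littlewood polynomials; see \cite{nr,jrs} for surveys. A basic theorem of
Kato \cite{kato}, reproved by R.~Brylinski \cite{rkg}, identifies them with
Lusztig's $t$-analogs of weight multiplicities \cite{lusztig},
\begin{equation}\label{lus}
m^\lambda_\mu(t) := \sum_{w\in W} (-1)^{\ell(w)}\,
\mathcal{P}\bigl(w(\lambda+\rho)-(\mu+\rho);\,t\bigr).
\end{equation}
Here $W$ is the Weyl group and $\mathcal{P}$ is the $t$-analog of Kostant's
partition function (notation is fixed in \S\S\ref{defsec}-\ref{kfsec}).

Viswanath \cite{vis} extended the theory to a symmetrizable Kac-Moody algebra
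$\kma$. He showed that the Hall-Littlewood functions $P_\mu(t)$ are
well-defined, that each integrable highest weight character has an expansion
\begin{equation}\label{expand}
\chi_\lambda=\sum_{\mu\in P^+,\ \mu\le\lambda} K_{\lambda\mu}(t)\,P_\mu(t),
\end{equation}
and that $K_{\lambda\mu}(t)=m^\lambda_\mu(t)$. In this article we give a
simpler proof of all three statements.

The proof in \cite{vis} is the only complete one that we know in this
generality, and later work such as \cite{fm,bv} refers to it for the
foundations. It has four stages. First, the sum over $W$ defining $P_\mu(t)$ is
shown to converge, using the character of $L(\rho)$, the Tits cone, the
finiteness of certain stabilizers, and a height inequality for multisets of
roots. Second, $P_\mu(t)$ is expanded in characters and the resulting matrix is
shown to be unitriangular; for its diagonal, the reader is asked to adapt an
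argument of \cite{rkg}. Third, this infinite matrix is inverted. Fourth, a
product formula and a chain of inequalities between weights are used to compute
the inverse.

We begin with the product formula (lemma \ref{prod}). Convergence can be
read off from it, so none of the tools of the first stage is needed. The second
and third stages are dropped: the existence, uniqueness and value of
$K_{\lambda\mu}(t)$ all come from one highest term (theorem \ref{main}). The
computation in the fourth stage becomes the observation that a certain
triangular matrix is symmetric (proposition \ref{diag}).

The ingredients have precedents. The product formula and the statement of
proposition \ref{diag} are in \cite[(4.2) and proposition 2]{vis}, where they
are adapted from Macdonald \cite{formal}; both are proved below. Muthiah,
Pusk\'as and Whitehead \cite[\S 3.1]{mpw} deduce convergence from such a formula
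when $\mu=0$. The highest term argument is familiar from proofs of Weyl's
character formula. Combining symmetry with triangularity is the classical way
to prove that Hall-Littlewood polynomials are orthogonal (see
\cite{orth,rkg,jrs}, and \cite{ven} for a term by term version in type $A$).
The classical argument uses a scalar product, and according to the postscript
of \cite{vis}, an attempt by Grojnowski to carry Brylinski's proof over to
Kac-Moody algebras met well-definedness difficulties. Our observation is that
the symmetry can be seen directly, for one element of $W$ at a time, without
defining a scalar product.

The definitions and the convergence occupy \S\S\ref{defsec}-\ref{kfsec}, and
the theorem is proved in \S\ref{mainsec}.

\section{Definitions}\label{defsec}

Let $\kma$ be a Kac-Moody algebra with simple roots $\alpha_1,\dots,\alpha_n$,
simple coroots $\alpha_i^\vee$ and simple reflections $r_i$. Let $P$ and $P^+$
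be the sets of integral and dominant integral weights, and fix $\rho\in P$ with
$\langle\rho,\alpha_i^\vee\rangle=1$ for all $i$. Put
$Q^+:=\sum_i\mathbb{Z}_{\ge0}\alpha_i$ and $\htt(\sum_i a_i\alpha_i):=\sum_i a_i$,
and write $\mu\le\lambda$ if $\lambda-\mu\in Q^+$. The positive and negative
roots form sets $\Delta_\pm$, and $m_\alpha$ is the multiplicity of the root
$\alpha$. We use three textbook facts (see \cite[chapter 3]{kac} or
\cite[\S 1.3]{kumar}).
\begin{enumerate}
\item[(F1)] $W$ permutes the roots and preserves their multiplicities.
\item[(F2)] The set $S(w):=\rp\cap w\rmin$ consists of $\ell(w)$ roots. They
have multiplicity one, and their sum is $\rho-w\rho$.
\item[(F3)] $w\mu\le\mu$ for all $\mu\in P^+$ and $w\in W$.
\end{enumerate}

\subsection{}
Consider formal sums $F=\sum_{\nu\in P}c_\nu e^\nu$ with
$c_\nu\in\mathbb{C}[[t]]$, and write $[e^\nu]F:=c_\nu$. A family of these is
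{\em summable} if each monomial $t^ke^\nu$ occurs in only finitely many of its
members. The group $W$ acts by $we^\nu=e^{w\nu}$, and this action commutes with
summation. We call $F$ {\em skew} if $r_iF=-F$ for all $i$. The sum
\[
J(F):=\sum_{w\in W}(-1)^{\ell(w)}\,wF
\]
is skew whenever its terms are summable.

Let $R:=\mathbb{C}[[t,e^{-\alpha_1},\dots,e^{-\alpha_n}]]$, with maximal ideal
$\mx$. Products are taken in the ring $\sum_{\gamma\in P}e^\gamma R$. A family
in $e^\gamma R$ is summable if, for each $N$, all but finitely many members lie
in $e^\gamma\mx^N$. Such a sum may be multiplied term by term by an element of
the ring.

\subsection{}
For $\mu\in P^+$, set
\[
f_\mu:=e^{\mu+\rho}\prod_{\alpha\in\rp}(1-te^{-\alpha})^{m_\alpha}.
\]
In particular $f_0$ lies in $e^\rho(1+\mx)$ and is invertible.

\begin{lemma}\label{prod}
For $\mu\in P^+$ and $w\in W$,
\begin{equation}\label{prodeq}
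(-1)^{\ell(w)}\,\frac{wf_\mu}{f_0}
= e^{w\mu}\prod_{\alpha\in S(w)}\frac{t-e^{-\alpha}}{1-te^{-\alpha}}
\;\in\; e^\mu\,\mx^{\ell(w)}.
\end{equation}
Consequently $J(f_\mu)$ is a well-defined skew element of $e^{\mu+\rho}R$.
\end{lemma}

\pfbegin
When $f_\mu$ is multiplied out, each exponential arises in finitely many ways,
so we may apply $w$ factor by factor. By (F1),
\[
wf_\mu=e^{w\mu+w\rho}\prod_{\alpha\in w\rp}(1-te^{-\alpha})^{m_\alpha}.
\]
The set $w\rp$ is obtained from $\rp$ by changing the sign of each root in
$S(w)$. By (F2), $(-1)^{\ell(w)}e^{w\rho}=e^\rho\prod_{\alpha\in S(w)}(-e^{-\alpha})$.
Since $-e^{-\alpha}(1-te^{\alpha})=t-e^{-\alpha}$, the equality in
\eqref{prodeq} follows. Each of the $\ell(w)$ fractions lies in $\mx$, and
$e^{w\mu}\in e^\mu R$ by (F3). Finally, $W$ has finitely many elements of each
length, so the terms of $J(f_\mu)$ are summable. \qed

\vspace{2mm}
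Setting $t=0$, we see that $J(e^{\mu+\rho})$ is also a well-defined skew
element of $e^{\mu+\rho}R$, and that $J(e^\rho)\in e^\rho(1+\mx)$ is invertible.

\begin{definition}[\cite{vis}]
For $\mu\in P^+$, let $W_\mu(t):=\sum_{w\mu=\mu}t^{\ell(w)}$, a unit of
$\mathbb{Z}[[t]]$, and put
\[
P_\mu(t):=\frac{1}{W_\mu(t)}\,\frac{J(f_\mu)}{J(e^\rho)},\qquad
\chi_\mu:=\frac{J(e^{\mu+\rho})}{J(e^\rho)}.
\]
Both lie in $e^\mu R$. The former is the {\em Hall-Littlewood function} of $\mu$.
\end{definition}

For symmetrizable $\kma$, the Weyl-Kac formula \cite[theorem 10.4]{kac} says
that $J(e^\rho)=e^\rho\prod_{\alpha\in\rp}(1-e^{-\alpha})^{m_\alpha}$ and that
$\chi_\mu$ is the character of the irreducible module $L(\mu)$. This explains
the notation, but is not used in the proof of theorem \ref{main}.

\section{Kostka-Foulkes polynomials}\label{kfsec}

Fix $\lambda\in P^+$. For dominant $\mu\le\lambda$ we have
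$P_\mu(t)\in e^\lambda\mx^{\htt(\lambda-\mu)}$. Hence a sum
$\sum_\mu k_\mu P_\mu(t)$ over these $\mu$ makes sense for arbitrary
$k_\mu\in\mathbb{C}[[t]]$. The {\em Kostka-Foulkes polynomials}
$K_{\lambda\mu}(t)$ are the coefficients for which \eqref{expand} holds, with
$K_{\lambda\mu}(t):=0$ if $\mu\not\le\lambda$. That such coefficients exist and
are unique will be part of theorem \ref{main}.

The partition function $\mathcal{P}(\gamma;t)\in\mathbb{Z}[t]$ is the
coefficient of $e^{-\gamma}$ in
$e^\rho/f_0=\prod_{\alpha\in\rp}(1-te^{-\alpha})^{-m_\alpha}$. Thus \eqref{lus}
can be written as
\begin{equation}\label{mcoef}
m^\lambda_\mu(t)=[e^\mu]\,\frac{J(e^{\lambda+\rho})}{f_0}.
\end{equation}
This vanishes unless $\mu\le\lambda$. By lemma \ref{prod} at $t=0$, only those
$w$ with $\ell(w)\le\htt(\lambda-\mu)$ contribute to \eqref{lus}. So
$m^\lambda_\mu(t)\in\mathbb{Z}[t]$ and $m^\lambda_\lambda(t)=1$.

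\section{The main theorem}\label{mainsec}

\subsection{}
We first compute the analog of \eqref{mcoef} with $f_\mu$ in place of
$e^{\lambda+\rho}$.

\begin{proposition}\label{diag}
For $\mu,\nu\in P^+$, let $B(\mu,\nu):=[e^\nu]\,J(f_\mu)/f_0$. Then
$B(\mu,\nu)=\delta_{\mu\nu}\,W_\mu(t)$.
\end{proposition}

\pfbegin
By lemma \ref{prod}, $B(\mu,\nu)=0$ unless $\nu\le\mu$, and
$B(\mu,\nu)=\sum_{w\in W} b_w(\mu,\nu)$, where
\[
b_w(\mu,\nu):=[e^0]\;\; e^{w\mu-\nu}\prod_{\alpha\in S(w)}
\frac{t-e^{-\alpha}}{1-te^{-\alpha}}
\]
and each fraction is expanded in powers of $e^{-\alpha}$. The linear map
$-w^{-1}$ sends $w\mu-\nu$ to $w^{-1}\nu-\mu$, and it sends $S(w)$ onto
$w^{-1}\rmin\cap\rp=S(w^{-1})$. Applying it to all exponents does not change
the coefficient of $e^0$, so
\[
b_w(\mu,\nu)=b_{w^{-1}}(\nu,\mu).
\]
The matrix $B$ is therefore symmetric as well as triangular, hence diagonal.
Since $w\mu\le\mu$, the coefficient $b_w(\mu,\mu)$ vanishes unless $w\mu=\mu$,
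and in that case it is $t^{\ell(w)}$. Thus $B(\mu,\mu)=W_\mu(t)$. \qed

\subsection{}
We can now prove the theorem of \cite{vis}.

\begin{theorem}\label{main}
Let $\kma$ be a Kac-Moody algebra and $\lambda\in P^+$. Suppose
$k_\mu\in\mathbb{C}[[t]]$ is given for each dominant $\mu\le\lambda$. Then
$\chi_\lambda=\sum_\mu k_\mu P_\mu(t)$ if and only if $k_\mu=m^\lambda_\mu(t)$
for all these $\mu$. In other words, the expansion \eqref{expand} exists and is
unique, and
\[
K_{\lambda\mu}(t)=m^\lambda_\mu(t)\qquad\text{for all }\lambda,\mu\in P^+.
\]
\end{theorem}

\pfbegin
The equation $\chi_\lambda=\sum_\mu k_\mu P_\mu(t)$ is equivalent to the
vanishing of
\[
E:=J(e^{\lambda+\rho})-\sum_\mu \frac{k_\mu}{W_\mu(t)}\,J(f_\mu),
\]
which is a skew element of $e^{\lambda+\rho}R$. By \eqref{mcoef} and
proposition \ref{diag},
\begin{equation}\label{defect}
[e^\nu]\,E/f_0=m^\lambda_\nu(t)-k_\nu\qquad\text{for all dominant }\nu\le\lambda.
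\end{equation}
So if $E=0$, then $k_\nu=m^\lambda_\nu(t)$ for all such $\nu$.

If $E\ne0$, choose $\nu\le\lambda$ maximal such that $a:=[e^{\nu+\rho}]E$ is
nonzero. For each $i$, the exponent
\[
r_i(\nu+\rho)=\nu+\rho-\langle\nu+\rho,\alpha_i^\vee\rangle\,\alpha_i
\]
occurs in $E$ with coefficient $-a$. It is therefore neither equal to
$\nu+\rho$ nor greater than it. This forces
$\langle\nu+\rho,\alpha_i^\vee\rangle\ge1$ for all $i$, so $\nu$ is dominant.
Now $e^\rho/f_0$ is $1$ plus terms with exponents less than $0$, so the
maximality of $\nu$ gives $[e^\nu]\,E/f_0=a$. By \eqref{defect},
$k_\nu\ne m^\lambda_\nu(t)$. \qed

\rmk
Symmetrizability played no part in the proof. It enters only when
$\chi_\lambda$ is interpreted as a character by means of the Weyl-Kac formula,
as in the last assertion below.

\begin{corollary}
Let $\lambda,\mu\in P^+$. Then $K_{\lambda\mu}(t)$ and all coefficients of
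$P_\lambda(t)$ lie in $\mathbb{Z}[t]$. If $\kma$ is symmetrizable, then
$K_{\lambda\mu}(1)=\dim L(\lambda)_\mu$.
\end{corollary}

\pfbegin
We saw in \S\ref{kfsec} that $m^\lambda_\mu(t)\in\mathbb{Z}[t]$ and
$m^\lambda_\lambda(t)=1$. For $\nu\le\lambda$, theorem \ref{main} gives
\[
[e^\nu]P_\lambda(t)=[e^\nu]\chi_\lambda
-\sum_{\mu\in P^+,\ \nu\le\mu<\lambda} m^\lambda_\mu(t)\,[e^\nu]P_\mu(t).
\]
The sum is finite and $[e^\nu]\chi_\lambda\in\mathbb{Z}$, so
$[e^\nu]P_\lambda(t)\in\mathbb{Z}[t]$ by induction on $\htt(\lambda-\nu)$.
For the last assertion, put $t=1$ in \eqref{mcoef} and apply the Weyl-Kac
formula. \qed

\end{document}
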